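\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}

\newcommand\KG{{\rm KG}}
\newcommand\SG{{\rm SG}}
\newcommand\XG{{\rm XG}}

\title{On a simple optimal multicoloring of\\ widely colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graphs having an $s$-wide coloring with $t$ colors are those that map homomorphically to a certain graph $W(s,t)$. Answering a question of Tardif, Gujgiczer and Simonyi proved that the $s$-fold chromatic number of $W(s,t)$ is $t+2(s-1)$. We give a short proof of their theorem. An optimal $s$-fold coloring is defined by one formula, the same for all $s$, and is verified in a few lines without induction or auxiliary graphs. The formula also gives optimal $r$-fold colorings for all $r\le s$, and these are homomorphisms to Schrijver graphs.
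\end{abstract}

\section{Introduction}

In an \emph{$s$-wide} coloring of a graph no walk of length $2s-1$ starts and ends in the same color class. For $s=1$ this is the usual condition of a proper coloring, and the study of larger $s$ goes back to Gy\'arf\'as, Jensen, and Stiebitz \cite{GyJS}.

Throughout, $s\ge 1$ and $t\ge 2$ are integers and $[t]=\{1,\dots,t\}$. The vertices of the graph $W(s,t)$ are the sequences $x=(x_1,\dots,x_t)\in\{0,1,\dots,s\}^t$ in which $0$ occurs exactly once and $1$ occurs at least once. Two vertices $x$ and $y$ are adjacent when
\begin{equation}\label{eq:adj}
|x_j-y_j|=1\quad\text{or}\quad x_j=y_j=s\qquad\text{for every } j\in[t].
\end{equation}
We write $G\to H$ if there is a homomorphism, that is, an edge-preserving map of the vertices, from $G$ to $H$. Baum and Stiebitz \cite{BS} and Simonyi and Tardos \cite{ST06}, extending \cite{GyJS}, showed that $G\to W(s,t)$ characterizes the graphs $G$ with an $s$-wide $t$-coloring, and that $\chi(W(s,t))=t$.

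An \emph{$r$-fold coloring} gives each vertex a set of $r$ colors so that adjacent vertices get disjoint sets. The least total number of colors for which this can be done in $G$ is the multichromatic number $\chi_r(G)$, see Stahl \cite{Stahl}. Equivalently, it is the least $n$ with $G\to\KG(n,r)$, where the Kneser graph $\KG(n,r)$ is the disjointness graph of the $r$-subsets of $[n]$.

In his work on counterexamples to Hedetniemi's conjecture, Tardif \cite{Tard} noted that $\chi_r(W(s,t))\ge t+2(r-1)$, with equality for $r=s=2$, and asked about $r=s=3$. Gujgiczer and Simonyi gave the answer for every $s$.

\begin{thm}\label{thm:main} {\rm (Gujgiczer and Simonyi \cite{GS})}
For all $s\ge 1$ and $t\ge 2$,
$$\chi_s(W(s,t))=t+2(s-1).$$
\end{thm}

The contribution of \cite{GS} is the upper bound. There $W(s,t)$ is first replaced by an isomorphic graph $\Omega_{2s-1}(K_t)$, whose vertices are sequences of sets. The colors are then assigned in pairs by comparing the sizes of three consecutive sets, with six rules for odd $s$ and seven for even $s$.

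A second proof of the upper bound can be assembled from published results. Let $M_s$ denote the $s$-level generalized Mycielski construction. Section~3 of \cite{GS} shows that $W(s,t+1)\to M_s(W(s,t))$. Kaiser and Stehl\'{\i}k \cite[Lemma~4.2]{KS} show that $M_s(\XG(n-1,s))\to\XG(n,s)$ for certain subgraphs $\XG(n,s)$ of $\KG(n,s)$. Induction on $t$ then gives $W(s,t)\to\XG(t+2(s-1),s)$. On this route the work lies in the lemma of Kaiser and Stehl\'{\i}k, whose proof takes several pages.

The purpose of this note is to give a simpler proof than either of these. We define the $i$th color of a vertex by looking at just one coordinate, the last one whose value is at most $i$. Checking that this works requires nothing beyond (\ref{eq:adj}).

Theorem~\ref{thm:main} is proved in Section~\ref{sect:main}. For the lower bound one could quote $\chi(W(s,t))=t$, as is done in \cite{GS}. We include the known argument instead, so that the Borsuk--Ulam theorem is the only result we use without proof. Section~\ref{sect:more} draws two further conclusions from the formula.

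\section{Proof of the main result}\label{sect:main}

We begin with the coloring. All congruences are modulo $2$.

\begin{defi}\label{defi:f}
For a vertex $x$ of $W(s,t)$ and $0\le i\le s-1$, let
$$p=p_i(x)=\max\{j\in[t]: x_j\le i\}$$
and
$$f_i(x)=\begin{cases} p+i&\text{if } x_p\equiv i,\\ -i&\text{if } x_p\not\equiv i.\end{cases}$$
\end{defi}

Since $x$ has a zero coordinate, the maximum exists, and for $i=0$ the first line applies. So the first line gives positive values, the second gives negative ones, and every value is among the $t+2(s-1)$ numbers
\begin{equation}\label{eq:colors}
1,\,2,\,\dots,\,t+s-1,\quad -(s-1),\,\dots,\,-1.
\end{equation}

\medskip\noindent
{\it Remark 1.} One may think of $x_j$ as the distance, truncated at $s$, from a vertex to the $j$th class of an $s$-wide coloring. Then $p_i(x)$ is the largest color occurring within distance $i$. As an example, for the adjacent vertices $(1,0,4,2,4)$ and $(0,1,4,3,3)$ of $W(4,5)$, the values $(f_0,f_1,f_2,f_3)$ are $(2,-1,6,-3)$ and $(1,3,-2,8)$, respectively.
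\hfill$\Diamond$

\medskip
Next comes Tardif's lower bound, which is independent of Definition~\ref{defi:f}. Its proof is not new: it combines the wide colorability of Borsuk graphs \cite{ST06} with Kneser's coloring of $\KG(n,r)$ \cite{Kne}. We use the Borsuk--Ulam theorem in the following form (see \cite{Mat}): \emph{if the sphere $S^d$ is covered by $m$ open sets, none containing two antipodal points, then $m\ge d+2$.}

\begin{lemma}\label{lem:lower} {\rm (Tardif \cite{Tard})}
For every $r\ge 1$ we have $\chi_r(W(s,t))\ge t+2(r-1)$.
\end{lemma}

\begin{proof}
Let $S=\{u\in\mathbb R^t:\sum_j u_j=0,\ \sum_j|u_j|=2st\}$, which radial projection identifies with $S^{t-2}$. Let $B$ be the graph on $S$ in which $u$ and $v$ are adjacent if $\|u+v\|_\infty<1$. The positive coordinates of a point of $S$ add up to $st$, so we can partition $S$ into sets $C_1,\dots,C_t$ with $u_j\ge s$ for all $u\in C_j$. The ends $u,v$ of a walk of odd length $\ell$ satisfy $\|u+v\|_\infty<\ell$. Hence an odd walk with both ends in the same $C_j$ is longer than $2s$.

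Map $u\in S$ to the sequence with coordinates $\min\{s,{\rm dist}_B(u,C_j)\}$, $j\in[t]$. Exactly one coordinate is $0$, and some coordinate is $1$ because the neighbor $-u$ lies in another class. At adjacent points the $j$th coordinates differ by at most $1$. They cannot have a common value $d<s$, as this would give a walk of length $2d+1$ with both ends in $C_j$. Thus $B\to W(s,t)$.

A proper $m$-coloring of $W(s,t)$ therefore gives one of $B$. The open $\frac12$-neighborhoods of its color classes in the norm $\|\cdot\|_\infty$ cover $S$, and none of them contains two antipodal points. So $m\ge t$.

Finally, let $F$ be an $r$-fold coloring of $W(s,t)$ with color set $[n]$. The graph has an edge, so $n\ge 2r$. Any two $r$-subsets of $\{n-2r+2,\dots,n\}$ intersect, so $x\mapsto\min(F(x)\cup\{n-2r+2\})$ is a proper coloring. Hence $n-2r+2\ge t$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
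By Lemma~\ref{lem:lower} and (\ref{eq:colors}), it remains to show that $x\mapsto\{f_0(x),\dots,f_{s-1}(x)\}$ is an $s$-fold coloring. Let $x$ and $y$ be equal or adjacent vertices, and suppose that $f_i(x)=f_k(y)$, where $i\le k$. Put $p=p_i(x)$ and $q=p_k(y)$. We claim that $i=k$ and $p=q$.

If the common value is positive, then $p+i=q+k$. Here $i<k$ would give $y_p\le x_p+1\le k$, hence $p\le q$ and $p+i<q+k$. So $i=k$ and $p=q$.

If the common value is negative, then $i=k$ and $x_p,y_q\le i-1$. Hence $y_p\le i$ and $x_q\le i$, which give $p\le q$ and $q\le p$, respectively.

This proves the claim. Taking $x=y$, we see that the $s$ colors of a vertex are distinct. Furthermore, $f_i(x)$ and $f_i(y)$ come from the same line of Definition~\ref{defi:f}, so $x_p\equiv y_p$. As $x_p\le i<s$, condition (\ref{eq:adj}) fails at $j=p$. Thus adjacent vertices never share a color.
\hfill$\Box$

\section{On other consequences of the formula}\label{sect:more}

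The multichromatic numbers with index below $s$, also determined in \cite{GS}, are obtained by keeping only the first few colors of each vertex.

\begin{cor}\label{cor:r} {\rm (\cite{GS})}
For $1\le r\le s$ we have $\chi_r(W(s,t))=t+2(r-1)$.
\end{cor}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, $F_r(x)=\{f_0(x),\dots,f_{r-1}(x)\}$ is an $r$-fold coloring. It uses only the $t+2(r-1)$ colors
\begin{equation}\label{eq:cyclic}
1,\,2,\,\dots,\,t+r-1,\quad -(r-1),\,\dots,\,-1,
\end{equation}
and this is optimal by Lemma~\ref{lem:lower}.
\end{proof}

The Schrijver graph $\SG(n,r)$, introduced in \cite{Sch}, is the subgraph of $\KG(n,r)$ induced by the sets containing no two cyclically consecutive elements. It contains $\XG(n,r)$, so the existence of a homomorphism $W(s,t)\to\SG(t+2(s-1),s)$ already follows from \cite{GS} and \cite{KS} as explained in the Introduction. Our coloring gives one in closed form.

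\begin{prop}\label{prop:SG}
Let $1\le r\le s$ and arrange the colors cyclically in the order {\rm (\ref{eq:cyclic})}. Then $F_r$ is a homomorphism from $W(s,t)$ to $\SG(t+2(r-1),r)$.
\end{prop}

\begin{proof}
We may assume $r\ge2$. Fix a vertex $x$ and write $p_i=p_i(x)$ and $f_i=f_i(x)$. We show that $F_r(x)$ contains no two consecutive colors.

If $i<k$ and $f_i,f_k>0$, then $f_k-f_i=(p_k-p_i)+(k-i)\ge1$. Equality would force $k=i+1$ and $p_k=p_i$, making $x_{p_i}$ congruent to both $i$ and $i+1$.

If $f_{i+1}<0$, then $q=p_{i+1}$ satisfies $x_q\le i$ and $x_q\equiv i$. So $p_i=q$ and $f_i>0$. Hence $-i$ and $-(i+1)$ do not occur together.

The colors $t+r-1$ and $-(r-1)$ can only occur as $f_{r-1}$, so at most one of them does. Finally, if the color $1$ occurs, then $f_0=1$ and $x_1=0$. Some later coordinate of $x$ equals $1$, so $x_{p_1}=1$ and $f_1>0$. Thus the color $-1$ does not occur.
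\end{proof}

\end{document}
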